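\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\laweq}{\overset{\mathrm d}{=}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\eps}{\varepsilon}

\title{Which insurance contracts reveal strong risk aversion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of insurance contracts satisfies second risk--insurance parity if propensity to these contracts is equivalent to strong risk aversion for all continuous risk preferences. C\^ot\'e, Wang and Wu characterized this property for continuous and strictly increasing indemnities. We remove both assumptions. An explicit condition, called responsiveness, is necessary for every set of fixed-premium contracts. It is sufficient when the indemnities share a modulus of continuity, and for finite sets with arbitrary jumps under a growth condition. For preferences on bounded risks, a test on expected utility agents characterizes parity for every finite set, whatever the indemnities. No explicit criterion can replace this test: in a natural parametrization, the step-function contracts that individually satisfy parity do not form a Borel set.
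\end{abstract}

\section{Introduction}

Strong risk aversion, in the sense of \cite{RS70}, is aversion to all mean-preserving spreads. \cite{MMWW25} showed that it can be recognized from insurance choices. An agent is insurance propense to a contract if they prefer it to every identically distributed payment, whatever the risk being insured. Propensity to all proportional contracts is equivalent to strong risk aversion, and so is propensity to all deductible-limit contracts. \cite{HLW26} obtained a related description through diversification of exchangeable risks.

\cite{CWW25} asked which sets of contracts yield this equivalence, and named the property \emph{second risk--insurance parity}. They proved that a single proportional contract has it. More generally, their Theorems 4 and 5 state that a set of fixed-premium contracts with continuous and strictly increasing indemnities has it if and only if every bounded interval lies in the range of retained loss of one of the contracts. For indemnities with flat pieces, they gave a sufficient condition that uses one continuous indemnity and a dense set of premiums. To our knowledge, these are the strongest results available. Since deductibles and limits create flat pieces, and franchises and lump sums create jumps, three questions remain.
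\begin{enumerate}
\item What replaces the range criterion when indemnities have flat pieces or jumps?
\item Is there a necessary and sufficient condition that requires no regularity of the indemnity?
\item Can such a condition be explicit?
\end{enumerate}

Section~\ref{sec:explicit} answers the first question. Contracts with a wide range of retained loss must respond to small changes in the loss at a dense set of retained-loss levels. This is always necessary. It is sufficient in two cases, which together contain the characterizations of \cite{CWW25}, all sets of $1$-Lipschitz contracts, and all finite sets of piecewise linear contracts, with or without jumps.

Section~\ref{sec:EU} answers the second question for preferences on bounded risks. A single contract satisfies parity if and only if its range of retained loss is dense and every expected utility agent with continuous utility who is propense to it is risk averse. A similar statement holds for all finite sets and for all sets with bounded indemnities.

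The answer to the third question is negative. Section~\ref{sec:limits} constructs step-function contracts, indexed by binary sequences, for which the set of indices satisfying parity is not Borel.

Our proofs use the largest part of a preference that satisfies the independence axiom, an object used to study stochastic dominance by \cite{CMM17}. The duality argument in Section~\ref{sec:EU} follows \cite{DMO04}; see also \cite{M13} for stochastic orders generated by transfers. From \cite{CWW25} we take the parametrization of two-state comparisons by $x+I(x)$ and the use of a maximal contraction.

Section~\ref{sec:prelim} fixes the setting, Sections~\ref{sec:explicit}--\ref{sec:limits} state the results, and Section~\ref{sec:concl} lists what remains open. All proofs are in the Appendix.

\section{Preliminaries on risk preferences and contracts}\label{sec:prelim}

We work on an atomless probability space. The domain $\X$ is either the set $\mathcal S$ of simple random variables or the set $L^\infty$ of bounded ones; both are used by \cite{CWW25}. Results hold for both domains unless we say otherwise. Positive values are losses, and ``increasing'' is meant in the weak sense. We write $X\cx Y$ if $\E[\psi(X)]\le\E[\psi(Y)]$ for all convex $\psi$.

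\begin{definition}
A \emph{risk preference} is a transitive relation $\succsim$ on $\X$ such that $X\succsim Y$ whenever $X\laweq Y$. It is \emph{continuous} if $X_n\succsim Y_n$ for all $n$ implies $X\succsim Y$, whenever the two sequences are uniformly bounded and converge pointwise to $X,Y\in\X$. It is \emph{strongly risk averse} if $X\cx Y$ implies $X\succsim Y$.
\end{definition}

We also apply $\succsim$ to laws. By the quantile representation, a continuous risk preference is preserved under weak convergence of laws carried by a common compact interval.

An \emph{indemnity} is a nonconstant increasing function $I:\R\to\R$. A \emph{standard contract} is a function $C(x)=\pi-I(x)$, where $\pi\in\R$ is the premium. All contracts in this paper are standard. The \emph{retention} of $C$ and its \emph{range of retained loss} are
\[
R_C(x)=x+C(x)\qquad\text{and}\qquad J_C=R_C(\R).
\]

\begin{definition}
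A risk preference is \emph{insurance propense} to a contract set $\C$ if
\[
Z+C(Z)\succsim Z+C(W)\qquad\text{for all $C\in\C$ and $Z,W\in\X$ with $Z\laweq W$.}
\]
The set $\C$ satisfies \emph{second risk--insurance parity} (in short, \emph{parity}) if, for every continuous risk preference, propensity to $\C$ is equivalent to strong risk aversion.
\end{definition}

Because $C$ is decreasing, $Z+C(Z)\cx Z+C(W)$ whenever $Z\laweq W$ \citep{T80}. Strong risk aversion therefore implies propensity to every contract, and only the converse is at issue.

\section{An explicit characterization of parity}\label{sec:explicit}

\subsection{The responsiveness property}

Consider two equally likely losses $s<t$ with $I(s)<I(t)$. The insured agent retains $R_C(s)$ or $R_C(t)$. If the two payments are exchanged, the agent retains $s+C(t)$ or $t+C(s)$ instead. We call $(s,t)$ a \emph{swap} of $C$, and we call
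\[
[\,s+C(t),\ t+C(s)\,]
\]
its \emph{span}. The span has length $t-s+I(t)-I(s)$. It contains $R_C(s)$ and $R_C(t)$ in its interior, and its midpoint is their average.

We say that $C$ \emph{responds in} an open interval $U$ if $U$ contains a span of $C$. A \emph{point of increase} of $I$ is a point in no neighborhood of which $I$ is constant. If $I$ is continuous, then $C$ responds in $U$ exactly when $R_C(x)\in U$ for some point of increase $x$.

\begin{definition}
A contract set $\C$ is \emph{responsive} if, for every finite list $U,U_1,\dots,U_k$ of nonempty open intervals, some $C\in\C$ responds in $U$ and has $J_C\cap U_j\ne\varnothing$ for all $j$.
\end{definition}

For continuous indemnities, $J_C$ is an interval. Responsiveness then says that, for every bounded interval $E$, the set
\begin{equation}\label{eq:levels}
\{R_C(x): C\in\C,\ J_C\supseteq E,\ x\text{ is a point of increase of the indemnity of $C$}\}
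\end{equation}
is dense in $\R$. A finite set is responsive if and only if, in every open interval, some member with dense $J_C$ responds.

\begin{theorem}\label{th:main}
Every contract set that satisfies second risk--insurance parity is responsive. Conversely, a responsive set $\C$ satisfies second risk--insurance parity in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item all indemnities in $\C$ are continuous, and those that are not strictly increasing share a modulus of continuity;
\item $\C$ is finite, and $|R_C(x)|\to\infty$ as $|x|\to\infty$ for every $C\in\C$ with dense $J_C$.
\end{enumerate}
\end{theorem}

When responsiveness fails, our proof gives a counterexample to parity that is complete and strictly monotone. The theorem thus remains true if parity is tested on such preferences only.

\subsection{Consequences}

For continuous and strictly increasing indemnities, every point is a point of increase. Case (a) then reduces to Theorems 4 and 5 of \cite{CWW25}. Case (a) also covers every set of $1$-Lipschitz contracts, and it identifies what proportional and deductible-limit contracts have in common. A proportional contract responds at every level, while a deductible-limit contract responds at a single level, which moves with the premium.

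Case (b) allows infinitely many jumps and flat pieces. Its growth condition holds for every bounded indemnity. It also holds for every indemnity with finitely many linear pieces, since a dense $J_C$ then forces both tails of $R_C$ to be nonconstant.

\begin{corollary}\label{cor}
\begin{enumerate}[label={\rm(\roman*)}]
\item A set of deductible-limit contracts $x\mapsto\pi-\min\{(x-d)_+,\lambda\}$, $\lambda>0$, satisfies parity if and only if the numbers $\pi+d$ are dense in $\R$, whatever the limits are.
\item A single contract with $1$-Lipschitz indemnity satisfies parity if and only if $J_C=\R$ and the indemnity is strictly increasing.
\item A single contract with strictly increasing, possibly discontinuous indemnity and $|R_C(x)|\to\infty$ as $|x|\to\infty$ satisfies parity if and only if $J_C$ is dense.
\end{enumerate}
\end{corollary}

\begin{example}
Take zero premiums. The indemnities $\max\{x,0\}/2$ and $\min\{x,0\}/2$ both have $J_C=\R$. They respond at the levels in $[0,\infty)$ and $(-\infty,0]$, respectively. Neither satisfies parity alone, but the pair does. By \citet[Theorem 5]{CWW25}, this cannot happen with continuous and strictly increasing indemnities.

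Next, let $I(x)$ equal $x/2$ for $x\le0$, $0$ for $0<x\le1$, and $(x+1)/2$ for $x>1$. This indemnity has a flat piece and a jump. Its two sloping pieces respond at all negative and all positive levels, so the contract alone satisfies parity by case (b).
\end{example}

\section{A characterization for arbitrary indemnities}\label{sec:EU}

Call a continuous function $\psi:\R\to\R$ \emph{compatible} with $C$ if
\begin{equation}\label{eq:cyc}
\sum_{j=1}^n\psi\bigl(x_j+C(x_j)\bigr)\le\sum_{j=1}^n\psi\bigl(x_j+C(x_{j+1})\bigr)
\end{equation}
for all $n$ and $x_1,\dots,x_n\in\R$, where $x_{n+1}=x_1$. This is a cyclic monotonicity condition in the sense of \cite{R87}. It says that the agent who minimizes $\E[\psi(X)]$ is propense to $C$.

Expected utility agents do not always suffice to test parity. Full insurance at all premiums forces $\psi$ to be convex, yet it only characterizes weak risk aversion \citep[Theorem 1]{MMWW25}. The next result shows that they do suffice once the test is confined to contracts with dense range.

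\begin{theorem}\label{th:EU}
Let $\X=L^\infty$. Let $\C$ be a contract set with arbitrary indemnities, let $\C_0$ consist of its members with dense $J_C$, and suppose that $\C\setminus\C_0$ is finite. Then $\C$ satisfies second risk--insurance parity if and only if every continuous function compatible with all members of $\C_0$ is convex.

In particular, a single contract $C$ satisfies parity if and only if $J_C$ is dense and every continuous function compatible with $C$ is convex.
\end{theorem}

The theorem applies to every finite set. It also applies to every set of contracts with bounded indemnities. Indeed, if $I$ is bounded, then for each $r$ the increasing map $x\mapsto r-\pi+I(x)$ sends a compact interval into itself and so has a fixed point. Hence $J_C=\R$.

\section{The limits of explicit criteria}\label{sec:limits}

One might hope that responsiveness is sufficient for every contract set. The following example shows that the common modulus in case (a) and the finiteness in case (b) cannot be dropped.

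\begin{example}\label{ex:steep}
Take zero premiums and, for all integers $n\ge3$, the indemnities
\[
I_n(x)=(n-1/n)\min\{n(x-n)_+,1\}\qquad\text{and}\qquad \tilde I_n(x)=-I_n(-x).
\]
Each is bounded and Lipschitz. They respond at the levels in $[2/n,n]$ and $[-n,-2/n]$, so the set is responsive. Nevertheless, the agent who minimizes $\E[\,2|X-1|+2|X+1|-|X|\,]$ is propense to the set and is not strongly risk averse; see Appendix~\ref{app:small}.
\end{example}

Without the growth condition in case (b), no condition of the same kind can work, even for one contract. We give $\{0,1\}^\N$ the product topology.

\begin{theorem}\label{th:Borel}
There are contracts $C_\theta=-I_\theta$, $\theta\in\{0,1\}^\N$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each $I_\theta$ is a nonnegative step function with finitely many jumps in every bounded interval, and $J_{C_\theta}=\R$.
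\item For each $x$, the value $I_\theta(x)$ depends on at most one coordinate of $\theta$.
\item The set of $\theta$ for which $\{C_\theta\}$ satisfies second risk--insurance parity is not Borel.
\end{enumerate}
Moreover, for some $\theta$, the set $\{C_\theta\}$ is responsive and does not satisfy parity.
\end{theorem}

Consider any criterion built from the values of the indemnity at countably many points, using continuous operations, inequalities and quantifiers over countable sets. By (ii), it defines a Borel set of $\theta$. By (iii), it cannot characterize parity. In this precise sense, the quantifier over functions in Theorem~\ref{th:EU} cannot be eliminated.

\section{Conclusion}\label{sec:concl}

Responsiveness characterizes second risk--insurance parity for equicontinuous contract sets and for finite sets satisfying a growth condition. For arbitrary indemnities, an expected utility test gives an exact criterion, and no Borel criterion exists.

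Some cases remain open. We have no exact criterion for sets that fall outside Theorem~\ref{th:main}(a) and contain infinitely many contracts with nondense range. On $\mathcal S$, the test in Theorem~\ref{th:EU} is still necessary, but our proof of sufficiency needs laws with infinite support. Finally, we have not treated premiums that depend on the distribution of the risk.

\appendix
\section{Proofs}

\subsection{A cone of transfers}

Fix a continuous risk preference $\succsim$, and let $E$ be a compact interval or $\R$. Let $\mathcal P_E$ be the set of laws of $E$-valued elements of $\X$, and let $\mathcal M_E=\{t(\nu-\mu):t\ge0,\ \mu,\nu\in\mathcal P_E\}$. Define
\[
\K_E=\{\sigma\in\mathcal M_E:\ \mu\succsim\mu+t\sigma\text{ whenever $t\ge0$ and $\mu,\,\mu+t\sigma\in\mathcal P_E$}\}.
\]
For $0\le h'\le h$, put
\[
\tau(m;h',h)=\delta_{m-h}+\delta_{m+h}-\delta_{m-h'}-\delta_{m+h'}.
\]
We call $\tau(m;0,h)$ a \emph{split}. Part (i) of the next lemma is a form of the cancellation argument of \cite{DMO04}.

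\begin{lemma}\label{lem:cone}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\kappa,\kappa'\in\mathcal P_E$. If $\lambda\kappa+(1-\lambda)\beta\succsim\lambda\kappa'+(1-\lambda)\beta$ for all $\beta\in\mathcal P_E$ and $\lambda\in[0,1]$, then $\kappa'-\kappa\in\K_E$.
\item $\K_E$ is a convex cone. It is closed in the following sense: if $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly in $\mathcal P_E$, within a common compact interval, and $\nu_n-\mu_n\in\K_E$, then $\nu-\mu\in\K_E$.
\item Suppose that $\succsim$ is propense to $C$ and $E\subseteq\overline{J_C}$. For $x_1,\dots,x_n\in\R$ and $x_{n+1}=x_1$,
\[
\sum_{j=1}^n\bigl(\delta_{x_j+C(x_{j+1})}-\delta_{x_j+C(x_j)}\bigr)\in\K_E,
\]
provided that all the points involved lie in $E$. In particular, if $[m-h,m+h]\subseteq E$ is a span of $C$, then $\tau(m;h',h)\in\K_E$, where $m\pm h'$ are the two retained losses and $h'<h$.
\end{enumerate}
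\end{lemma}

\begin{proof}
(i) Let $\sigma=\kappa'-\kappa$, let $\mu,\mu+t\sigma\in\mathcal P_E$, and let $\eps\in(0,1)$. For $0\le s\le(1-\eps)t$, the law $\mu_s=(1-\eps)\mu+\eps\kappa+s\sigma$ dominates $\eps\kappa$. For $0\le\lambda\le\eps$, it can thus be written as $\lambda\kappa+(1-\lambda)\beta$, which gives $\mu_s\succsim\mu_s+\lambda\sigma$. After finitely many steps, $\mu_0\succsim\mu_{(1-\eps)t}$. Now let $\eps\to0$.

(ii) Nonnegative multiples stay in $\K_E$ by definition. For $\sigma_1,\sigma_2\in\K_E$, choose $t>0$ and $\kappa\in\mathcal P_E$ with $\kappa\ge t(|\sigma_1|+|\sigma_2|)$. Passing through $\kappa+t\sigma_1$ shows that (i) applies to $\kappa'=\kappa+t(\sigma_1+\sigma_2)$. For closedness, let $n\to\infty$ in $\lambda\mu_n+(1-\lambda)\beta\succsim\lambda\nu_n+(1-\lambda)\beta$ and apply (i).

(iii) Let $\kappa$ and $\kappa'$ be the empirical laws of the points $x_j+C(x_j)$ and $x_j+C(x_{j+1})$. Suppose first that $\beta$ has finite support in $J_C$. Let $(Z,W)$ equal $(x_j,x_{j+1})$ with probability $\lambda/n$ for each $j$. On the remaining event, let $Z=W$, with $R_C(Z)$ having conditional law $\beta$. Then $Z\laweq W$, and propensity gives the comparison in (i). By continuity, it extends to all $\beta\in\mathcal P_E$.
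\end{proof}

The \emph{potential} of $\sigma\in\mathcal M_E$ is $\Delta_\sigma(r)=\int(y-r)_+\dd\sigma(y)$. It determines $\sigma$, since $\Delta_\sigma''=\sigma$. The potential of $\tau(m;h',h)$ is the trapezoid
\begin{equation}\label{eq:trap}
r\mapsto(h-|r-m|)_+-(h'-|r-m|)_+ .
\end{equation}
A \emph{spread} is a measure $t(\nu-\mu)$ with $t\ge0$ and $\mu\cx\nu$. Its potential is nonnegative and vanishes outside the convex hull of its support. Conversely, a nonnegative, continuous, compactly supported function with finitely many linear pieces is the potential of a finitely supported spread.

Call a compact interval $H\subseteq E$ \emph{good} if $\K_E$ contains every spread in $\mathcal M_H$. Call a point \emph{good} if it lies in the interior of a good interval. If every compact interval is good for some choice of $E$, then $\succsim$ is strongly risk averse.

\begin{lemma}\label{lem:grid}
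An interval $H=[a,c]\subseteq E$ is good in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item for infinitely many $n$, the splits $\tau(a+jh;0,h)$ with $h=(c-a)/n$ and $0<j<n$ all lie in $\K_E$;
\item every point of $(a,c)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu\cx\nu$ in $\mathcal P_H$. Form $\mu_n$ and $\nu_n$ by dividing the mass at each point between the two adjacent grid points, preserving its mean. The potential of $\nu_n-\mu_n$ interpolates $\Delta_{\nu-\mu}$ linearly on the grid. Hence
\[
\nu_n-\mu_n=\sum_{0<j<n}h^{-1}\Delta_{\nu-\mu}(a+jh)\,\tau(a+jh;0,h)\in\K_E .
\]
Let $n\to\infty$.

(ii) By compactness, $\K_E$ contains all sufficiently small splits in a given compact subinterval of $(a,c)$. That subinterval is good by (i). By closedness, $\K_E$ contains all splits in $H$, and (i) applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: necessity}

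We use two lemmas. The first lets us disregard contracts whose range misses one of finitely many intervals. Both involve the condition
\begin{equation}\label{eq:EUprop}
\E[\psi(Z+C(Z))]\le\E[\psi(Z+C(W))]\qquad\text{for all $Z\laweq W$ in $\X$.}
\end{equation}

\begin{lemma}\label{lem:local}
Let $U_1,\dots,U_k$ be nonempty open intervals, and let $\psi$ be continuous and not convex. Suppose that \eqref{eq:EUprop} holds for every $C\in\C$ such that $J_C$ meets all the $U_j$. Then some complete continuous risk preference is propense to $\C$ and is not strongly risk averse. If $\psi$ is Lipschitz, the preference can be taken strictly monotone.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and that $U_j=(a_j,c_j)$ is bounded, with midpoint $m_j$. Choose $m$ and $h>0$ with $\psi(m-h)+\psi(m+h)<2\psi(m)$. Let $X_0$ be simple, with atoms at $m$ and at every $m_j$. Write $u_X(r)=\E[(X-r)_+]$ and
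\[
\gamma_j=u_{X_0}(a_j)+u_{X_0}(c_j)-2u_{X_0}(m_j)>0,\qquad \eps=\min_j\gamma_j/4 .
\]
Let $T$ consist of all the points $a_j,m_j,c_j$, and define
\begin{gather*}
V_-(X)=\max_{T}(u_X-u_{X_0})-\eps,\qquad V_+(X)=\min_{T}(u_X-u_{X_0})+\eps,\\
V(X)=\max\bigl\{V_-(X),\ \min\{\E[\psi(X)]-\E[\psi(X_0)],\ V_+(X)\}\bigr\}.
\end{gather*}
Let $X\succsim Y$ mean $V(X)\le V(Y)$. This is a complete continuous risk preference. Both $V_-$ and $V_+$ increase in convex order.

Take $C\in\C$ and $Z\laweq W$, and put $X=Z+C(Z)$ and $Y=Z+C(W)$. If $J_C$ meets every $U_j$, then all three terms in $V$ increase from $X$ to $Y$. If $J_C$ misses $U_j$, then $u_X$ is affine on $[a_j,c_j]$, so $u_X-u_{X_0}$ oscillates by at least $\gamma_j/2\ge2\eps$ on $T$. Thus $V_+(X)\le V_-(X)$, and $V(X)=V_-(X)\le V_-(Y)\le V(Y)$. This proves propensity.

Now form $Y_0$ from $X_0$ by moving a small probability from $m$ to $m\pm h$ in equal parts. Then $X_0\cx Y_0$, $V_-(Y_0)<0$ and $\E[\psi(Y_0)]<\E[\psi(X_0)]$. Hence $V(Y_0)<0=V(X_0)$, and strong risk aversion fails.

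If $\psi$ is Lipschitz, then $V$ is Lipschitz in the $L^1$ norm. Adding a large multiple of $\E[X]$ makes $V$ strictly monotone and does not affect comparisons between risks with equal means.
\end{proof}

\begin{lemma}\label{lem:kink}
Let $b\in\R$ and $\eps>0$. Suppose that no span of $C$ both contains $b$ and is contained in $[b-2\eps,b+2\eps]$. Then \eqref{eq:EUprop} holds for the nonconvex function
\[
\psi(y)=2|y-b-\eps|+2|y-b+\eps|-|y-b| .
\]
\end{lemma}

\begin{proof}
Replacing $I$ by $I-\pi+b$, we may assume that $\pi=b=0$. Fix $Z\laweq W$, and let
\[
D(x,i)=\p(Z>x,\,I(W)\le i)-\p(Z>x,\,I(Z)\le i).
\]
Since $(z-v-r)_+$ is the length of $\{i: v\le i<z-r\}$,
\[
\Delta(r):=\E[(Z-I(W)-r)_+]-\E[(Z-I(Z)-r)_+]=\int D(i+r,i)\dd i .
\]
Because $I$ is increasing and $I(W)\laweq I(Z)$,
\[
D(x,i)=\begin{cases}\p(Z\le x,\ I(W)>i)&\text{if }I(x)\le i,\\ \p(Z>x,\ I(W)\le i)&\text{if }I(x)>i.\end{cases}
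\]
In particular, $D\ge0$. We claim that, for every $x$,
\begin{equation}\label{eq:four}
D(x,x)\le D(x+\eps,x)+D(x-\eps,x)+D(x,x+\eps)+D(x,x-\eps).
\end{equation}

Suppose that $I(x)\le x$. If $I(x+\eps)\le x$, then $D(x,x)\le D(x+\eps,x)$. If $I(x)\le x-\eps$, then $D(x,x)\le D(x,x-\eps)$. If $I$ takes no value in $(x,x+\eps]$, then $D(x,x)=D(x,x+\eps)$. If none of these holds, there is $t\in(x,x+\eps]$ with $x-\eps<I(x)\le x<I(t)\le x+\eps$. The span of the swap $(x,t)$ then contains $0$ and lies in $[-\eps,2\eps]$, which is excluded.

Suppose that $I(x)>x$. If $I(x-\eps)>x$, then $D(x,x)\le D(x-\eps,x)$. If $I(x)>x+\eps$, then $D(x,x)\le D(x,x+\eps)$. If $I$ takes no value in $(x-\eps,x]$, then $D(x,x)=D(x,x-\eps)$. If none of these holds, there is $s\in[x-\eps,x)$ with $x-\eps<I(s)\le x<I(x)\le x+\eps$. The span of $(s,x)$ contains $0$ and lies in $[-2\eps,\eps]$, which is also excluded.

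Integrating \eqref{eq:four} gives $\Delta(0)\le2\Delta(\eps)+2\Delta(-\eps)$. The two risks in \eqref{eq:EUprop} have equal means, so the right side of \eqref{eq:EUprop} minus the left side equals $2\bigl(2\Delta(\eps)+2\Delta(-\eps)-\Delta(0)\bigr)\ge0$.
\end{proof}

Suppose that responsiveness fails for $U,U_1,\dots,U_k$, and choose $[b-2\eps,b+2\eps]\subseteq U$. Lemma~\ref{lem:kink} applies to every $C\in\C$ whose range meets all the $U_j$. By Lemma~\ref{lem:local}, parity fails.\qed

\subsection{Proof of Theorem~\ref{th:main}: sufficiency in case (a)}

Let $\succsim$ be a continuous risk preference that is propense to $\C$. Fix a compact interval $E$, and let $\C_E=\{C\in\C:J_C\supseteq E\}$. We show that $E$ is good. Call an interior point of $E$ \emph{bad} if it is not good.

For $[m-h,m+h]\subseteq E$ with $h>0$, call $(m,h)$ \emph{contractible} if $\tau(m;h',h)\in\K_E$ for some $h'<h$. By closedness, there is a least $h^*\in[0,h]$ with $\tau(m;h^*,h)\in\K_E$. Since $\K_E$ is a convex cone,
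\begin{equation}\label{eq:min}
\text{either $h^*=0$ or $(m,h^*)$ is not contractible.}
\end{equation}

Given $C\in\C_E$ and $h>0$, write $R=R_C$. The map $x\mapsto x+I(x)$ is an increasing homeomorphism of $\R$. Define $t(s)>s$ by $t(s)+I(t(s))=s+I(s)+2h$, and put $f(s)=s+C(t(s))$. Both functions are continuous, $t(\cdot)$ is increasing, and
\begin{equation}\label{eq:window}
f(s)\le R(s)\le t(s)+C(s)=f(s)+2h .
\end{equation}
By Lemma~\ref{lem:cone}(iii), $(m,h)$ is contractible if $f(s)=m-h$ for some $s$ with $I(s)<I(t(s))$.

\medskip\noindent\textbf{Step 1.} \emph{If $C\in\C_E$ and $x_1<x_2$, then no point of $(R(x_2),R(x_1))$ is bad.}

Let $[m-h,m+h]\subseteq E\cap(R(x_2),R(x_1))$. By \eqref{eq:window}, $f(x_1)>m-h>f(x_2)$. Let $s^*$ be the first point after $x_1$ with $f(s^*)=m-h$. Suppose that $I$ is constant on $[s^*,t(s^*)]$. For $s$ slightly below $s^*$, the point $t(s)$ lies in this interval, so $f(s)=f(s^*)-(s^*-s)<m-h$. This contradicts the choice of $s^*$. Hence every such $(m,h)$ is contractible. By \eqref{eq:min}, all splits in $E\cap(R(x_2),R(x_1))$ lie in $\K_E$. Lemma~\ref{lem:grid}(i) gives the claim.

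\medskip\noindent\textbf{Step 2.} \emph{If $[m-h,m+h]\subseteq E$ and $(m-h,m+h)$ contains two bad points $b_1<b_2$, then $(m,h)$ is contractible.}

The set \eqref{eq:levels} is dense, so there are $C\in\C_E$ and a point of increase $x_0$ with $b_1<R(x_0)<b_2$. By Step 1, $R\le b_2$ on $(-\infty,x_0]$ and $R\ge b_1$ on $[x_0,\infty)$. The function $R$ takes both values $m\pm h$. By \eqref{eq:window} and the intermediate value theorem, $f(s)=m-h$ for some $s$. If $I$ were constant on $[s,t(s)]$, we would have $R(s)=m-h<b_1$ and $R(t(s))=m+h>b_2$. This forces $s<x_0<t(s)$, which is impossible since $x_0$ is a point of increase.

\medskip\noindent\textbf{Step 3.} \emph{No bad point is isolated among the bad points.}

Let $[b-\rho,b+\rho]\subseteq E$, and suppose that all points of its interior other than $b$ are good. By Lemma~\ref{lem:grid}(ii), $[b-\rho,b]$ and $[b,b+\rho]$ are good. For each $\eps\in(0,\rho)$, we first find
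\begin{equation}\label{eq:straddle}
\sigma=\tau(m;h',h)\in\K_E\quad\text{with}\quad |m-b|\le h'<h\quad\text{and}\quad[m-h,m+h]\subseteq[b-\eps,b+\eps].
\end{equation}

If some member of $\C_E$ has a strictly increasing indemnity, take $x$ with $R(x)=b$ and use the swap $(x,x+\eta)$ with $\eta$ small. Otherwise, the indemnities in $\C_E$ share a modulus of continuity $w$. Fix $\eta>0$ with $\eta+w(\eta)<\eps$. Choose $C_n\in\C_E$ and points of increase $x_n$ of their indemnities $I_n$ such that $R_{C_n}(x_n)\to b$. Along a subsequence,
\[
I_n(x_n+\eta)-I_n(x_n)\to\alpha_+\qquad\text{and}\qquad I_n(x_n)-I_n(x_n-\eta)\to\alpha_- .
\]
If $\alpha_+>0$, the swaps $(x_n,x_n+\eta)$ have spans converging to $[b-\alpha_+,b+\eta]$ and retained losses converging to $b$ and $b+\eta-\alpha_+$. Closedness gives \eqref{eq:straddle}. The case $\alpha_->0$ is symmetric. If $\alpha_+=\alpha_-=0$, consider $(x_n-\eta,x_n+\eta)$, which is a swap because $x_n$ is a point of increase. Its retained losses and the endpoints of its span converge to $b\pm\eta$, so it gives \eqref{eq:straddle} for large $n$.

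Now let $\eps<k\le\rho$. By \eqref{eq:trap}, $\Delta_\sigma$ attains its maximum $h-h'$ at $b$ and vanishes outside $[b-\eps,b+\eps]$. On that interval, the potential of $\tau(b;\eps,k)$ equals $k-\eps$. Hence the potential of
\[
\tau(b;\eps,k)-\frac{k-\eps}{h-h'}\,\sigma
\]
is nonnegative, piecewise linear, and zero at $b$ and outside $[b-\rho,b+\rho]$. This measure is therefore the sum of a spread on $[b-\rho,b]$ and a spread on $[b,b+\rho]$. It follows that $\tau(b;\eps,k)\in\K_E$. Letting $\eps\to0$ gives $\tau(b;0,k)\in\K_E$ for all $k\le\rho$. By Lemma~\ref{lem:grid}(i) with even $n$, the interval $[b-\rho,b+\rho]$ is good. So $b$ is good.

\medskip
To conclude, let $[m-h,m+h]\subseteq E$ with $h>0$. If $(m-h,m+h)$ contains a bad point, it contains two by Step 3, and $(m,h)$ is contractible by Step 2. If it contains none, $(m,h)$ is contractible by Lemma~\ref{lem:grid}(ii). By \eqref{eq:min}, all splits in $E$ lie in $\K_E$. Hence $E$ is good.\qed

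\subsection{Proof of Theorem~\ref{th:main}: sufficiency in case (b)}

Let $\succsim$ be a continuous risk preference that is propense to $\C$, and let $\C_0$ be the set of members of $\C$ with dense range. Fix a compact interval $E$ with interior $E^\circ$. By Lemma~\ref{lem:grid}(i), it is enough to show that $\K_E$ contains every split in $E^\circ$. Suppose that $\tau(m;0,h)\notin\K_E$, where $[m-h,m+h]\subseteq E^\circ$.

\medskip\noindent\textbf{Step 1: a separating function.}
Give the space $F$ of finitely supported signed measures on $E$ the total variation norm. Its dual is the space of bounded functions on $E$. Let $N_\eps$ be the convex set of measures $\nu_-+\nu_+-2\delta_m$, where $\nu_\pm\in F$ are probability measures supported within $\eps$ of $m\pm h$.

For some $\eps>0$, the set $N_\eps$ is at positive distance from $\K_E\cap F$. Otherwise, $\K_E$ would contain measures
\[
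(\nu_-^n+\nu_+^n+e_n^+)-(2\delta_m+e_n^-),
\]
where $\nu^n_\pm\to\delta_{m\pm h}$ and $e_n^\pm$ are nonnegative measures of equal mass tending to $0$. After normalizing, closedness would give $\tau(m;0,h)\in\K_E$.

By the Hahn--Banach theorem, there is a bounded function $\psi$ on $E$ with
\[
\int\psi\dd\sigma\ge0\ \text{ for all }\sigma\in\K_E\cap F\qquad\text{and}\qquad\sup_{\sigma\in N_\eps}\int\psi\dd\sigma<0 .
\]
Let $g$ be the upper semicontinuous envelope of $\psi$. Then $g(m-h)+g(m+h)<2g(m)$.

Below we integrate $\psi$ only against measures with zero mass and zero mean, so we may subtract an affine function from it. We first arrange that $g(m-h)=g(m+h)<g(m)$. For small $|p|$, all maximizers of $g(y)-py$ on $[m-h,m+h]$ are interior. The maximum value is convex in $p$, and the maximizer is unique at each of its points of differentiability. We may thus assume that $g$ has a unique maximizer $b$ on $[m-h,m+h]$, and that $b$ is interior.

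\medskip\noindent\textbf{Step 2: points of the graph.}
For $C\in\C_0$, let $\Gamma_C$ be the closure of the graph of $C$. The \emph{level} of $(x,y)\in\Gamma_C$ is $x+y$. Since $\C_0$ is finite and the growth condition holds, any sequence of such points with bounded levels has a subsequence that converges within one $\Gamma_C$.

Call a point of $\Gamma_C$ \emph{active} if each of its neighborhoods contains two points of the graph with different second coordinates. Active points form a closed set. By monotonicity, each horizontal or vertical line contains at most three of them. Every $r\in\R$ is the level of an active point. Indeed, responsiveness gives swaps of members of $\C_0$ whose spans shrink to $r$. Along a subsequence, the two corresponding points of the graph converge to a common limit, which is active.

For $(x,y),(x',y')\in\Gamma_C$, the two levels lie between the \emph{crossed sums} $x+y'$ and $x'+y$. They lie strictly between them if $x\ne x'$ and $y\ne y'$. If the crossed sums are in $E^\circ$, then Lemma~\ref{lem:cone}(ii)--(iii) gives
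\[
\psi(x+y)+\psi(x'+y')\le\psi(x+y')+\psi(x'+y).
\]
Call a point of $\Gamma_C$ with level $r\in E^\circ$ \emph{sharp} if it is a limit of points of $\Gamma_C$ whose levels $r_k$ satisfy $\psi(r_k)\to g(r)$. Passing to the limit, for two sharp points with crossed sums in $E^\circ$ we get
\begin{equation}\label{eq:sharp}
g(x+y)+g(x'+y')\le g(x+y')+g(x'+y).
\end{equation}
Every $r\in E^\circ$ is the level of a point that is both sharp and active. To see this, take $r_k\to r$ with $\psi(r_k)\to g(r)$, choose active points at the levels $r_k$, and extract a convergent subsequence.

\medskip\noindent\textbf{Step 3: a contradiction.}
Let $\lambda=\limsup_{r\to b,\,r\ne b}g(r)\le g(b)$. We choose $r_n\to b$ with $r_n\ne b$ and $g(r_n)\to\lambda$ as follows. If $\lambda<g(b)$, take any such sequence. If $\lambda=g(b)$, assume by symmetry that the upper limit is attained from the left, and let $r_n$ maximize $g$ on $[m-h,b-1/n]$. Then $g(r_n)\to g(b)$, and $r_n\to b$ because the maximizer $b$ is unique.

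Choose sharp active points $P_n$ at the levels $r_n$. Along a subsequence, they converge within one $\Gamma_C$ to a point $P$ at level $b$. The point $P$ is sharp. If $\lambda=g(b)$, this follows by a diagonal argument. If $\lambda<g(b)$, it holds because then $\psi(b)=g(b)$.

The points $P_n$ eventually leave every finite set. As they are active, they eventually differ from $P$ in both coordinates. The crossed sums of $P_n$ and $P$ are then $\min\{r_n,b\}-\eta_n$ and $\max\{r_n,b\}+\eta_n$, where $\eta_n>0$ and $\eta_n\to0$.

If $\lambda<g(b)$, then \eqref{eq:sharp} gives $\lambda+g(b)\le2\lambda$ in the limit, a contradiction. If $\lambda=g(b)$, then for large $n$ we have $g(r_n-\eta_n)\le g(r_n)$ and $g(b+\eta_n)<g(b)$. This contradicts \eqref{eq:sharp}.\qed

\subsection{Proofs of Corollary~\ref{cor} and Example~\ref{ex:steep}}\label{app:small}

For (i), each contract is $1$-Lipschitz and has $J_C=\R$. Its points of increase form $[d,d+\lambda]$, where $R_C=\pi+d$. Apply case (a).

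For (ii), sufficiency follows from case (a), and responsiveness forces the interval $J_C$ to be $\R$. If $I$ is constant on $(s,t)$, then the increasing function $R_C$ takes values in $(R_C(s),R_C(t))$ only on $(s,t)$. So $C$ does not respond in that interval.

For (iii), density of $J_C$ is necessary for responsiveness. Conversely, given $U$, density yields infinitely many $x$ with $R_C(x)$ in a fixed compact subinterval of $U$. The points $(x,I(x))$ are bounded by the growth condition, so there are pairs of them that are arbitrarily close. A close enough pair is a swap with span in $U$. Apply case (b).

In Example~\ref{ex:steep}, a swap $(s,t)$ of $I_n$ has $t>n$. If $s\le n$, the right end of its span is $t>3$. If $s>n$, the left end is $s-I_n(t)>1/n$. Thus no span both contains $0$ and lies in $[-2,2]$. The same holds for $\tilde I_n$ by symmetry. Apply Lemma~\ref{lem:kink} with $b=0$ and $\eps=1$.\qed

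\subsection{Proof of Theorem~\ref{th:EU}}

For necessity, we first check that \eqref{eq:cyc} implies \eqref{eq:EUprop}. If $Z\laweq W$ are simple, their joint law is a flow on a finite set with equal inflow and outflow at each point. It is therefore a mixture of uniform laws on cycles, and \eqref{eq:EUprop} follows. For bounded $Z\laweq W$, divide their range into finitely many Borel sets on which $x$ and $I(x)$ vary by at most $1/n$. Replace each value by a fixed representative of its set, and let $n\to\infty$.

Now suppose that a continuous nonconvex $\psi$ is compatible with all members of $\C_0$. For each of the finitely many $C\in\C\setminus\C_0$, choose an open interval that misses $J_C$. By Lemma~\ref{lem:local}, parity fails.

For sufficiency, let $\succsim$ be a continuous risk preference on $L^\infty$ that is propense to $\C$. The continuous functions on $\R$, with locally uniform convergence, form a Fr\'echet space. Its dual consists of the compactly supported signed measures. By the Krein--\v Smulian theorem, a convex subset of the dual of a Fr\'echet space is weak$^*$ closed if its intersection with the polar of every neighborhood of zero is weak$^*$ closed \citep[IV.6.4]{SW99}. Here it suffices to consider the polars
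\[
B_n=\{\sigma:\operatorname{supp}\sigma\subseteq[-n,n],\ \|\sigma\|\le n\},
\]
which are weak$^*$ compact and metrizable. Each element of $\K_\R\cap B_n$ has the form $n(\nu-\mu)$, with probability measures $\mu,\nu$ on $[-n,n]$. Given a convergent sequence of such elements, we can pass to a subsequence along which both probability measures converge. Their limits belong to $\mathcal P_\R$ because $\X=L^\infty$. By Lemma~\ref{lem:cone}(ii), $\K_\R\cap B_n$ is closed. Hence the cone $\K_\R$ is weak$^*$ closed.

If $\succsim$ is not strongly risk averse, some spread $\sigma_0$ lies outside $\K_\R$. By separation, there is a continuous $\psi$ with $\int\psi\dd\sigma_0<0$ and $\int\psi\dd\sigma\ge0$ for all $\sigma\in\K_\R$. The first inequality shows that $\psi$ is not convex. By Lemma~\ref{lem:cone}(iii), the second shows that $\psi$ is compatible with every member of $\C_0$. So the test in the theorem fails.\qed

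\subsection{Proof of Theorem~\ref{th:Borel}}

Let $(q_k,p_k,\eta_k)$, $k\ge1$, enumerate all triples with $\eta_k\in\{1,\frac12,\frac14,\dots\}$ and $q_k\le p_k$ in $\eta_k\mathbb Z$. Put
\[
L_k=|p_k|+|q_k|+4/\eta_k,\qquad i_0=0,\qquad x_k=i_{k-1}+L_k,\qquad i_k=x_k+\eta_k+L_k .
\]
Let $I_\theta=0$ on $(-\infty,x_1)$ and $I_\theta=i_k$ on $(x_k+\eta_k,x_{k+1})$. On the \emph{block} $[x_k,x_k+\eta_k]$, let $I_\theta=i_{k-1}$ if $\theta_k=0$. If $\theta_k=1$, let
\[
I_\theta(x)=\begin{cases}x_k-p_k,&x_k\le x<x_k+\eta_k/2,\\ x_k+\eta_k-q_k,&x_k+\eta_k/2\le x\le x_k+\eta_k.\end{cases}
\]
The function $I_\theta$ is increasing. Outside the blocks, the retention covers $(-\infty,L_1)$ and all the intervals $(-L_k,L_{k+1})$. This proves (i) and (ii). If $\theta_k=1$, the swap $(x_k,x_k+\eta_k)$ has retained losses $p_k$ and $q_k$, and its span is $[q_k-\eta_k,p_k+\eta_k]$.

For a nonempty compact set $K\subseteq[0,1/2]$, let $\theta_k(K)=1$ exactly when both $p_k$ and $q_k$ are at distance more than $2\eta_k$ from $K$. The map $K\mapsto\theta(K)$ is Borel for the Hausdorff metric. We will prove that
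\begin{equation}\label{eq:reduction}
\{C_{\theta(K)}\}\text{ satisfies parity}\iff K\text{ is countable}.
\end{equation}
By a theorem of Hurewicz, the countable compact subsets of an uncountable Polish space do not form a Borel set in the space of compact sets \citep[Theorem 27.5]{K95}. So \eqref{eq:reduction} implies (iii). It also gives the last assertion. If $K$ is a Cantor set, every open interval contains a span $[p_k-\eta_k,p_k+\eta_k]$ with $p_k=q_k$ and $\theta_k(K)=1$, so $\{C_{\theta(K)}\}$ is responsive.

\medskip\noindent\textbf{Countable $K$.}
Let $\succsim$ be a continuous risk preference that is propense to $C_{\theta(K)}$. Fix a dyadic rational $m$, and let $Q=\{|y-m|:y\in K\}$, a countable compact set. Call an interval $H\subseteq[0,\infty)$ \emph{passable} if $\tau(m;h',h)\in\K_\R$ for all $h'\le h$ in $H$. By Lemma~\ref{lem:cone}(ii), the closure of a passable interval is passable. So is the union of two passable intervals with a common point.

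Suppose that $[h',h]$ has dyadic endpoints and misses $Q$. For small $\eta=2^{-n}$ and $u=h',h'+\eta,\dots,h-\eta$, the triple $(m-u,m+u,\eta)$ has $\theta_k(K)=1$. By Lemma~\ref{lem:cone}(iii), $\tau(m;u,u+\eta)\in\K_\R$. Summing over $u$ gives $\tau(m;h',h)\in\K_\R$. By closedness, every open interval in $(0,\infty)\setminus Q$ is passable.

Let $Q'\subseteq Q$ be the set of $h>0$ with no passable neighborhood. It is countable and closed in $(0,\infty)$. By compactness, every open interval in $(0,\infty)\setminus Q'$ is passable. An isolated point of $Q'$ would thus be the common endpoint of two passable closed intervals, which is impossible. By Baire's theorem, $Q'$ is empty, so $[0,\infty)$ is passable. Hence $\K_\R$ contains all splits with dyadic center, and then all splits. By Lemma~\ref{lem:grid}(i), $\succsim$ is strongly risk averse.

\medskip\noindent\textbf{Uncountable $K$.}
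Let $\phi$ be the distribution function of an atomless probability measure on $K$, and let $\psi(y)=y^2+\phi(y)$. This continuous function is not convex, since its average slope is $5/2$ on $[0,1/2]$ and $3/2$ on $[1/2,1]$. It remains to prove \eqref{eq:EUprop} for $C_{\theta(K)}$.

Let $v_0<v_1<\cdots$ be the values of $I_{\theta(K)}$, taken on consecutive intervals $F_0,F_1,\dots$. Let $z_l$ be the jump point between $F_{l-1}$ and $F_l$. Call $z_l$ a \emph{middle} jump if it is the midpoint of a block, and an \emph{outer} jump otherwise. An outer jump in block $k$ has $v_l-v_{l-1}\ge4/\eta_k$.

Define $G_j(x)=\psi(x-v_j)+c_j$, with constants chosen so that $G_{l-1}(z_l)=G_l(z_l)$ for all $l$. Then
\begin{align*}
e_l(x):=G_{l-1}(x)-G_l(x)={}&2(v_l-v_{l-1})(x-z_l)\\
&+\bigl[\phi(x-v_{l-1})-\phi(z_l-v_{l-1})\bigr]-\bigl[\phi(x-v_l)-\phi(z_l-v_l)\bigr].
\end{align*}
The two brackets have the same sign, so their difference lies in $[-1,1]$. If $z_l$ is in block $k$, then $z_l-v_{l-1}$ and $z_l-v_l$ are at distance more than $\eta_k$ from $K$. Both brackets therefore vanish for $|x-z_l|\le\eta_k$. For $x\ge z_l$, we obtain the following bounds.
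\begin{itemize}
\item At an outer jump, $e_l(x)\ge0$, and $e_l(x)\ge3$ if $x-z_l\ge\eta_k/2$.
\item At a middle jump, $e_l(x)\ge-1$, and $e_l(x)\ge0$ if $x-z_l\le\eta_k$.
\end{itemize}

Let $x\in F_n$ and $j<n$. Then $G_j(x)-G_n(x)=\sum_{l=j+1}^ne_l(x)$. A negative term must come from a middle jump with $x-z_l>\eta_k$. In that case, the outer jump $z_{l+1}=z_l+\eta_k/2$ also appears in the sum and contributes at least $3$. Hence $G_j(x)\ge G_n(x)$. For $j>n$, the same argument applies to $-e_l$ on $x\le z_l$, with each middle jump paired with the preceding outer jump.

Let $j(x)$ be the index with $x\in F_{j(x)}$. We have shown that $G_{j(z)}(z)\le G_{j(w)}(z)$ for all $z,w$, that is,
\[
\psi\bigl(z-I_{\theta(K)}(z)\bigr)+c_{j(z)}\le\psi\bigl(z-I_{\theta(K)}(w)\bigr)+c_{j(w)} .
\]
Take expectations at $(z,w)=(Z,W)$ with $Z\laweq W$. The terms in $c$ cancel, and \eqref{eq:EUprop} follows. Thus the agent who minimizes $\E[\psi(X)]$ is propense to $C_{\theta(K)}$ and is not strongly risk averse. This proves \eqref{eq:reduction}.\qed

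\end{document}
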